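\documentclass[leqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\q}[1]{\overline{#1}}
\newcommand{\cX}{\dot X}
\newcommand{\Q}{\mathscr Q}
\newcommand{\group}[1]{\langle #1\rangle}
\let\le\leqslant
\let\ge\geqslant

\title{A short proof of uniform growth in small cancellation quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Legaspi and Steenbock proved that a group acting acylindrically on a hyperbolic
space has uniform uniform exponential growth if and only if its geometric small
cancellation quotients do, with a universal bound on the loss of growth. We give
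a short proof of their theorem, with better constants. We use words whose letters
are longer than the pieces and shorter than the relators. Forbidding at most three
successors for each letter then makes the words of any given length distinct in
the quotient.
\end{abstract}

\maketitle

\section{Introduction}

For a finite symmetric subset $U$ of a group, let $U^n$ be the set of products of
$n$ elements of $U$, and let
$$\omega(U)=\lim_{n\to\infty}\frac1n\log|U^n|.$$
Given $\xi>0$, a group has \emph{$\xi$-uniform uniform exponential growth} if
$\omega(U)>\xi$ for every finite symmetric subset $U$ such that $\group U$ is not
virtually nilpotent.

Every hyperbolic group has this property for some $\xi$ \cite{Kou,AL,BF}, and so
do free Burnside groups of large odd exponent, see \cite{CS}. An acylindrical
action on a hyperbolic space does not guarantee it: Sauer and Schesler recently
constructed an acylindrically hyperbolic group of non-uniform exponential growth
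\cite{SS}. Legaspi and Steenbock \cite{LS} showed that the property is neither
lost nor gained in passing to a small cancellation quotient. We give a simpler
proof of their result.

\subsection{Growth of small cancellation quotients}

An isometric action of $G$ on a $\delta$-hyperbolic length space is
\emph{$(\kappa,N)$-acylindrical} if, whenever two points are at least $\kappa$
apart, at most $N$ elements of $G$ move both of them by at most $100\delta$. The
\emph{$C''(\lambda,\mu)$-condition}, recalled in Definition~\ref{D:sc}, asks that
the shortest relator have length $T>\mu\delta$ and that the pieces have length
less than $\lambda T$.

\begin{thm}\label{T:main}
Given $N>0$, there is $\lambda_0>0$, and given also $\kappa\ge\delta>0$, there is
$\mu_0>\kappa/\delta$, such that the following holds. Let $G$ act
$(\kappa,N)$-acylindrically on a $\delta$-hyperbolic length space, and let $\q G$
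be a $C''(\lambda,\mu)$-small cancellation quotient of $G$, where
$0<\lambda\le\lambda_0$ and $\mu\ge\mu_0$. For $\xi>0$ put
$$\xi'=\min\Big\{\frac{\xi}{10^4},\frac{\log2}{5}\Big\}.$$
\begin{enumerate}[label=(\roman*)]
\item If $G$ has $\xi$-uniform uniform exponential growth, then $\q G$ has
$\xi'$-uniform uniform exponential growth.
\item If $\q G$ has $\xi$-uniform uniform exponential growth, then $G$ has
$\xi'$-uniform uniform exponential growth.
\end{enumerate}
In addition, $\q G$ acts acylindrically on a hyperbolic space, namely the space
$\q X$ of Section~\ref{S:cone}.
\end{thm}

This is the main theorem of \cite{LS}, where it is proved with the smaller
constant $\min\{\xi/10^8,10^{-5}\log2\}$. As there, the last assertion is a known
result \cite{DGO}.

\subsection{Strategy of proof}

We keep the outline of \cite{LS}, which comes from Coulon and Steenbock
\cite{CS}. Sets of large energy grow quickly, by results of Breuillard and
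Fujiwara \cite{BF}. A subset $\q U\subset\q G$ of small energy lifts to a subset
$U\subset G$ of small energy, and one compares $\omega(\q U)$ with $\omega(U)$ by
passing to a power of $U$ that has large energy.

Most of the work in \cite{LS} goes into this comparison. The authors construct a
primitive loxodromic element, bound the growth of its maximal loxodromic subgroup,
and obtain a free subgroup with a reduced basis. They then develop a theory of
shortening words, count the shortening-free words by induction, and conclude with
Greendlinger's lemma. We replace all this by two observations.

First, an element of $G$ is determined, up to $N$ choices, by where it sends two
distinct oriented axes. Hence a large set of elements sends some axis in many
directions. This yields a large \emph{fan} $S$ in a power of $U$: a set of
elements that move a base point far away, in pairwise different directions
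(Proposition~\ref{P:fan}). No primitive element is needed, and nothing is required
of the directions of the inverses.

Second, each element of $S$ is longer than any piece, so it runs along at most one
relator. That relator is a line, so it continues along at most two elements of
$S$. At most one further element backtracks. Excluding these three successors
leaves at least $(|S|-3)^k$ words of length $k$, all distinct in $\q G$
(Proposition~\ref{P:words}). Only a weak form of Greendlinger's lemma is needed,
and we prove it directly.

Several ingredients are familiar. Moving a high power of a loxodromic element by
coset representatives appears in \cite{AL,LS}. The commutator argument of
Lemma~\ref{L:commute} is standard, compare \cite{Fuj} and \cite[Section~6]{DGO}.
Discarding boundedly many bad continuations is the principle behind Schottky sets
\cite{Gou} and the extension lemma of \cite{Yan}. Ding and Yang \cite{DY} embed
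free semigroups of almost full growth in small cancellation quotients. In their
setting the quotient is chosen after the generating set, whereas here one quotient
must serve for all generating sets.

\section{Hyperbolic geometry}

\subsection{Hyperbolicity}

Let $X$ be a length space and $\delta>0$. We write $|x-y|$ for the distance and
$(x,y)_z=\frac12(|x-z|+|y-z|-|x-y|)$ for the Gromov product, which is
$1$-Lipschitz in each variable. We assume that $X$ is \emph{$\delta$-hyperbolic}:
$$(x,z)_w\ge\min\{(x,y)_w,(y,z)_w\}-\delta\qquad\text{for all }x,y,z,w\in X.$$
The symbol $O(\delta)$ denotes a term bounded by a universal multiple of $\delta$.

If $X$ is not geodesic, a ``geodesic'' below means a path whose length exceeds the
distance between its endpoints by an arbitrarily small amount. Our estimates leave
room for this error. Results quoted for geodesic spaces remain valid up to a
change of universal constants, since $X$ is equivariantly
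$(1,\delta)$-quasi-isometric to an $O(\delta)$-hyperbolic graph
\cite[Lemma~5.34]{DGO}.

We use three standard facts.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H:thin} \emph{Thin triangles} \cite[Chapitre~1]{CDP}. If $y'\in[x,y]$
and $z'\in[x,z]$ satisfy $|x-y'|=|x-z'|\le(y,z)_x$, then $|y'-z'|\le4\delta$.
\item\label{H:chain} \emph{Broken geodesics} \cite[Lemma~1]{AL}. Let
$x_0,\dots,x_n$ be points with $(x_{i-1},x_{i+1})_{x_i}\le B$ for $0<i<n$ and
$|x_i-x_{i+1}|>2B+3\delta$ for $0\le i<n$. Then $(x_0,x_n)_{x_i}\le B+2\delta$ for
all $i$.
\item\label{H:local} \emph{Local quasi-geodesics} \cite[Chapitre~3]{CDP}. For
every $c\ge1$ there is $\Lambda=\Lambda(c,\delta)$ with the following property. If
$a\ge\Lambda$ and $\gamma\colon[0,a]\to X$ is a $1$-Lipschitz path such that
$|\gamma(t)-\gamma(t')|\ge|t-t'|/c-\delta$ whenever $|t-t'|\le\Lambda$, then
$\gamma(0)\ne\gamma(a)$.
\end{enumerate}

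Given $x,x'\in X$, the \emph{coordinate along $[x,x']$} is the function
$f(z)=(z,x')_x$. It is $1$-Lipschitz and takes its values between $f(x)=0$ and
$f(x')=|x-x'|$. The triangle inequality gives $(x,y)_z\ge f(z)-f(y)$ and
$(y',x')_z\ge f(y')-f(z)$. Applying hyperbolicity twice, we obtain, for all
$y,y',z\in X$,
\begin{equation}\label{E:between}
\min\{f(z)-f(y),\ (y,y')_z,\ f(y')-f(z)\}\le(x,x')_z+2\delta.
\end{equation}

\subsection{Acylindricity}

Let $G$ act $(\kappa,N)$-acylindrically on $X$. Rounding up, we assume that $N$ is
an integer. Such an action is acylindrical in the usual sense
\cite[Proposition~5.31]{DGO}. We write $\|g\|=\inf_x|gx-x|$ and
$\|g\|^\infty=\lim_n|g^nx-x|/n\le\|g\|$. An element $h$ is \emph{loxodromic} if
$\|h\|^\infty>0$. In that case the stabiliser $E(h)$ of its pair of fixed points
in $\partial X$ is virtually cyclic \cite[Lemma~6.5]{DGO}. Every subgroup of $G$
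either has bounded orbits, and is called \emph{elliptic}, or contains a loxodromic
element \cite[Theorem~1.1]{Osi}. Finite groups count as virtually cyclic.

\subsection{Energy}

Adding the identity to a finite symmetric set $U$ changes neither $\group U$ nor
$\omega(U)$. \emph{From now on, all finite symmetric sets contain the identity.}
By Fekete's lemma, $|U^n|\ge e^{n\omega(U)}$ for all $n$. The \emph{energy} of $U$
is $L(U)=\inf_xL(U,x)$, where $L(U,x)=\max_{u\in U}|ux-x|$.

\begin{lem}[Breuillard--Fujiwara]\label{L:BF}
There is a universal constant $C_0\ge2$ with the following property. Let $U$ be a
finite symmetric subset of a group acting acylindrically on a $\delta$-hyperbolic
space, with $L(U)>C_0\delta$. Then
\begin{enumerate}[label=(\roman*)]
\item some $h\in U^2$ satisfies $\|h\|^\infty\ge L(U)$;
\item $\omega(U)\ge\frac14\log2$, unless $\group U$ is virtually cyclic.
\end{enumerate}
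\end{lem}

\begin{proof}
By \cite[Theorem~1.4]{BF}, some $h\in U^2$ has $\|h\|^\infty\ge2L(U)-O(\delta)$.
This gives (i). By \cite[Proposition~11.1]{BF}, if two loxodromic isometries have
different pairs of fixed points and stable translation lengths above a universal
multiple of $\delta$, then they generate a free semigroup, possibly after
inverting one or both. If $\group U$ is not virtually cyclic, choose
$u\in U\setminus E(h)$ and apply this to $h,uhu^{-1}\in U^4$.
\end{proof}

\section{Fans in powers of $U$}

\begin{df}
Let $D>0$. A finite set $S\subset G$ is a \emph{$D$-fan at $p\in X$} if
$$20D\le|sp-p|\le200D\quad\text{and}\quad(sp,s'p)_p\le D$$
for all $s\in S$ and all $s'\in S\setminus\{s\}$.
\end{df}

The next lemma will separate the directions of a fan.

\begin{lem}\label{L:commute}
Let $h\in G$, $p\in X$, $B\ge2\kappa$ and $q=h^kp$. Suppose that $|q-p|\ge6B$ and
that $|h^ip-p|\le B$ for $0\le i\le N$. If $b\in G$ satisfies
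\begin{equation}\label{E:shift}
|bp-p|\le B\quad\text{and}\quad(q,bq)_p\ge5B,
\end{equation}
then $b$ commutes with $h^{N!}$.
\end{lem}

\begin{proof}
Let $\gamma$ be a geodesic from $p$ to $q$, parametrised by arc length. Let $b$
satisfy \eqref{E:shift} and put $\tau=|bq-p|-|q-p|$, so that $|\tau|\le B$. Let
$t\in[B,4B]$. By \ref{H:thin} at the vertex $bq$, the point $b\gamma(t)$ is
$4\delta$-close to the point of $[p,bq]$ at distance $t+\tau\le5B$ from $p$. By
\ref{H:thin} at the vertex $p$, the latter is $4\delta$-close to $\gamma(t+\tau)$.
Thus
$$|b\gamma(t)-\gamma(t+\tau)|\le8\delta\qquad\text{for }t\in[B,4B].$$
Since translations of a line commute, it follows that if $b$ and $c$ both satisfy
\eqref{E:shift}, then $b^{-1}c^{-1}bc$ moves $\gamma(2B)$ and $\gamma(3B)$ by at
most $32\delta$.

For $0\le i\le N$ we have $|h^iq-q|=|h^ip-p|\le B$. Hence
$(q,h^iq)_p\ge|q-p|-B\ge5B$, and $c=h^i$ satisfies \eqref{E:shift}. By
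acylindricity, two of the $N+1$ elements $b^{-1}h^{-i}bh^i$ coincide. So $b$
commutes with $h^j$ for some $1\le j\le N$.
\end{proof}

\begin{prop}\label{P:fan}
Let $r\ge\max\{2\kappa,C_0\delta\}$, $M=(16N)^3$ and $D=36Mr$. Let $U\subset G$ be
a finite symmetric set with $L(U)\le r$ such that $\group U$ is neither elliptic
nor virtually cyclic. Then there are $m\ge1$ and a $D$-fan $S\subset U^m$ such
that
$$|S|\ge5\quad\text{and}\quad\frac1m\log(|S|-3)\ge10^{-4}\,\omega(U).$$
\end{prop}

\begin{proof}
As $\group U$ contains a loxodromic element, $L(U^n)\to\infty$. Let $n\ge2$ be the
least integer with $L(U^n)>r$, and put $V=U^n$. Then $L(V)\le2L(U^{n-1})\le2r$.
Choose $p$ with $L(V,p)<3r$. By Lemma~\ref{L:BF}(i), there is $h\in V^2$ with
$$r\le\|h\|^\infty\le|hp-p|\le6r.$$
Let $E\le E(h)$ be the centraliser of $h^{N!}$. Let $A\subset V^M$ contain exactly
one element of each left coset of $E$ that meets $V^M$. We set
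$$k=10^3M,\qquad S=Ah^k,\qquad m=2001Mn,$$
so that $S\subset V^{M+2k}=U^m$.

\emph{The set $S$ is a $D$-fan at $p$.} Let $q=h^kp$ and $B=6Mr$. We have
$1000Mr\le|q-p|\le6000Mr$, and $|ap-p|\le3Mr$ for $a\in A$. Hence
$20D\le|aq-p|\le200D$. If $a,a'\in A$ are distinct, then $b=a^{-1}a'$ moves $p$ by
at most $B$ and does not belong to $E$. By Lemma~\ref{L:commute}, $(q,bq)_p<5B$.
Therefore
$$(aq,a'q)_p\le(q,bq)_p+|ap-p|\le6B=D.$$

\emph{The set $S$ is large.} Choose $u\in U\setminus E(h)$ and let
$F=E\cap uEu^{-1}$. If $F$ were infinite, it would contain a power $h^j\ne1$, as
$E$ is virtually cyclic. Then $u^{-1}h^ju$ would be a loxodromic element of
$E(h)$, which forces $u\in E(h)$. So $F$ is finite. It therefore moves some point
$x$ by at most $5\delta$: take an approximate centre of a finite orbit. Since $F$
commutes with $h^{N!}$, it moves every point $h^{jN!}x$ by at most $5\delta$ as
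well. Acylindricity gives $|F|\le N$.

Each fibre of the map $a\mapsto(aE,auE)$ is a left coset of $F$. If
$a\in V^{M-1}$, both $aE$ and $auE$ meet $V^M$. Writing $P=|V^{M-1}|$, we conclude
that
$$P\le N|S|^2.$$
Since $\group V$ is infinite, the sets $V^j$ increase strictly, so
$P\ge M=(16N)^3$. Hence $|S|\ge(P/N)^{1/2}\ge4P^{1/3}\ge5$, and
$$\log(|S|-3)\ge\tfrac13\log P\ge\tfrac13(M-1)n\,\omega(U)
\ge10^{-4}m\,\omega(U).\qedhere$$
\end{proof}

\section{Small cancellation theory}

\subsection{Moving families}

A subgroup $H\le G$ is \emph{loxodromic} if its limit set consists of two points.
Its \emph{cylinder} $Y$ is the open $20\delta$-neighbourhood of the union of the
$10^3\delta$-local $(1,\delta)$-quasi-geodesics joining these points. The
stabiliser of $Y$ preserves the limit set of $H$, so it is virtually cyclic.

Let $\Q$ be a family of such pairs $(H,Y)$, invariant under
$g\cdot(H,Y)=(gHg^{-1},gY)$. From now on, ``cylinder'' means a cylinder of $\Q$.
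Let $\Delta$ be the supremum of $\diam(Y_1^{+20\delta}\cap Y_2^{+20\delta})$ over
distinct pairs $(H_1,Y_1),(H_2,Y_2)\in\Q$, where $Y^{+a}$ is the
$a$-neighbourhood of $Y$. Let $T$ be the infimum of $\|h\|$ over all $(H,Y)\in\Q$
and $h\in H\setminus\{1\}$. Let $K$ be the normal subgroup generated by the groups
$H$, and let $\q G=G/K$.

\begin{df}\label{D:sc}
The group $\q G$ is a \emph{$C''(\lambda,\mu)$-small cancellation quotient} of $G$
if $\Delta<\lambda T$ and $T>\mu\delta$.
\end{df}

We need the following standard properties of cylinders.
\begin{enumerate}[label=(Y\arabic*)]
\item\label{Y:convex} We have $d(z,Y)\le(y,y')_z+2\delta$ for all $y,y'\in Y$ and
$z\in X$ \cite[Lemma~3.13]{Cou16}.
\item\label{Y:line} Any three points of $Y$ can be labelled so that
$(y_1,y_2)_{y_3}=O(\delta)$. Indeed, $Y$ lies within $O(\delta)$ of a single local
quasi-geodesic, and this holds along such a path \cite[Corollary~2.7]{Cou14}.
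\item\label{Y:piece} If two distinct cylinders both pass within $a$ of $x$ and of
$x'$, then $|x-x'|\le\Delta+2a+O(\delta)$. Indeed, by \ref{Y:convex}, the points
of $[x,x']$ at distance more than $a+2\delta$ from both ends are $4\delta$-close
to both cylinders.
\end{enumerate}

\subsection{Cone-off and quotient space}\label{S:cone}

We recall the construction of Delzant and Gromov \cite{DG}, as presented in
\cite{Cou14,Cou16}. Fix $\rho>0$. The \emph{cone-off} $\cX$ is obtained from $X$
by gluing a hyperbolic cone of radius $\rho$ along each cylinder. A cone is a
union of segments of length $\rho$ from its apex to its base, and distinct apices
are at least $2\rho$ apart in $\cX$. The \emph{quotient space} is $\q X=\cX/K$,
with $|\q x-\q x'|=\inf_{g\in K}|gx-x'|_{\cX}$. Bars denote images in $\q X$ or
$\q G$.

The distance $d$ between $y,y'\in Y$ in the cone over $Y$ is given by
$$\sinh(d/2)=\sinh\rho\,\sin(\theta/2),\qquad
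\theta=\min\{\pi,|y-y'|_Y/\sinh\rho\},$$
where $|\cdot|_Y$ is the path metric of $Y$. As $\sin(\theta/2)\ge\theta/\pi$, we
have $d\ge\varphi(|y-y'|)$, where
$$\varphi(t)=2\arsinh\big(\min\{t/\pi,\sinh\rho\}\big).$$
The function $\varphi$ is concave and non-decreasing, and $0\le\varphi(t)\le t$.

For $x,x'\in X$, the distance $|x-x'|_{\cX}$ is the infimum of the lengths of
finite chains in $X$ from $x$ to $x'$. Each step of a chain is measured either in
$X$ or in a cone whose base contains both its ends. Consequently:
\begin{enumerate}[label=(C)]
\item\label{C:metric} A pseudo-metric on $X$ that is at most $|x-x'|$ everywhere,
and at most $\varphi(|x-x'|)$ on each cylinder, is at most $|x-x'|_{\cX}$.
\end{enumerate}
In particular,
\begin{equation}\label{E:phi}
\varphi(|x-x'|)\le|x-x'|_{\cX}\le|x-x'|\qquad\text{for }x,x'\in X.
\end{equation}

The next theorem is our only input on the quotient; it is used in \cite{LS} too.
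For (i) and (ii) see \cite[Theorem~5.2, Proposition~5.4]{Cou16}, for (iii) see
\cite[Proposition~5.17]{Cou16}, and for (iv) see \cite[Section~5]{DGO}, in
particular Proposition~5.33.

\begin{thm}[Small cancellation theorem]\label{T:sc}
There are universal constants $\delta_0,\Delta_0,\rho_0,\q\delta>0$ such that the
following hold whenever $\delta\le\delta_0$, $\Delta\le\Delta_0$, $\rho>\rho_0$
and $T>100\pi\sinh\rho$.
\begin{enumerate}[label=(\roman*)]
\item The space $\q X$ is a $\q\delta$-hyperbolic length space, on which $\q G$
acts by isometries.
\item If $x,x'\in X$ and $|x-x'|_{\cX}<\rho/20$, then
$|\q x-\q x'|=|x-x'|_{\cX}$.
\item The projection $G\to\q G$ is injective on every elliptic subgroup.
\item The action of $\q G$ on $\q X$ is acylindrical, given that the action of $G$
on $X$ is.
\end{enumerate}
\end{thm}

\subsection{Lifting and injectivity}

Until the end of Section~\ref{S:words} we assume the hypotheses of
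Theorem~\ref{T:sc}. The first lemma is a version of
\cite[Proposition~9.13]{CS}.

\begin{lem}\label{L:lift}
Let $\ell<\rho$, and let $\q U\subset\q G$ be a finite symmetric set with
$L(\q U)<\ell$. If $\group{\q U}$ is not virtually cyclic, then $\q U$ is the
image of a finite symmetric set $U\subset G$ with $L(U)\le\pi\sinh\ell$.
\end{lem}

\begin{proof}
Choose $x\in\cX$ with $L(\q U,\q x)<\ell$. Suppose that $x$ is within
$\rho-\ell/2$ of an apex $v$. Then each element of $\q U$ has a preimage that
moves $v$ by less than $2\rho$, and hence fixes $v$. As the stabiliser of $v$ is
virtually cyclic, so is $\group{\q U}$, a contradiction.

Thus $x$ is within $\ell/2$ of a point $p\in X$. Each element of $\q U$ then has a
preimage $u$ with $|up-p|_{\cX}<2\ell$. By \eqref{E:phi}, $|up-p|\le\pi\sinh\ell$.
Let $U$ consist of these preimages, their inverses and the identity.
\end{proof}

The second lemma is a weak form of Greendlinger's lemma; compare
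\cite[Theorem~3.5]{Cou18}.

\begin{lem}\label{L:inject}
For every $R>0$ there is $\rho_1(R)$ such that the following holds when
$\rho\ge\rho_1(R)$. Let $x,x'\in X$ be distinct, and let $f$ be the coordinate
along $[x,x']$. If $f$ varies by at most $R$ on each cylinder, then
$\q x\ne\q x'$.
\end{lem}

\begin{proof}
Let $c=R/(2\arsinh(R/\pi))\ge1$ and $\Lambda=\Lambda(c,\q\delta)$. Both depend
only on $R$. Suppose that $\pi\sinh\rho\ge R$ and $\rho>20\Lambda$. By concavity,
$\varphi(t)\ge t/c$ for $t\le R$. So, for $y,y'$ in a common cylinder,
$$|f(y)-f(y')|/c\le\varphi(|f(y)-f(y')|)\le\varphi(|y-y'|).$$
By \ref{C:metric}, $|f(z)-f(z')|/c\le|z-z'|_{\cX}$ for all $z,z'\in X$. Let
$\gamma$ be a geodesic from $x$ to $x'$, so that $f(\gamma(t))=t$.
Theorem~\ref{T:sc}(ii) gives
$$|t-t'|/c\le|\q\gamma(t)-\q\gamma(t')|\le|t-t'|
\qquad\text{whenever }|t-t'|\le\Lambda.$$
If $|x-x'|\le\Lambda$, this shows that $\q x\ne\q x'$. Otherwise apply
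\ref{H:local} in $\q X$.
\end{proof}

\section{Words that avoid the relators}\label{S:words}

Fix a universal constant $D_0$ larger than $\Delta_0$, than $10\delta_0$, and than
the terms $O(\delta)$ in \ref{Y:line} and \ref{Y:piece} for all
$\delta\le\delta_0$.

\begin{prop}\label{P:words}
Let $D\ge D_0$ and $\rho\ge\rho_1(10^3D)$. If $S\subset G$ is a $D$-fan with
$|S|\ge4$, then $|\q S^{\,k}|\ge(|S|-3)^k$ for all $k\ge1$.
\end{prop}

\begin{proof}
Let $p$ be the base point of the fan. Call a cylinder \emph{near} a point if it is
at distance at most $3D$ from that point. For $s,t\in S$, say that $t$ \emph{may
follow} $s$ if
\begin{enumerate}[label=(\alph*)]
\item $(s^{-1}p,tp)_p\le2D$, and
\item no cylinder is near all three points $s^{-1}p$, $p$ and $tp$.
\end{enumerate}

\emph{For each $s$, at most three elements $t$ may not follow $s$.} If two
elements $t,t'$ violated (a), hyperbolicity would give
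$(tp,t'p)_p>2D-\delta>D$. So at most one does. Since $|s^{-1}p-p|\ge20D$, property
\ref{Y:piece} shows that at most one cylinder $Y$ is near both $s^{-1}p$ and $p$.
Any three distinct elements of $S$ satisfy, in every order,
$$(t_1p,t_2p)_{t_3p}\ge|t_3p-p|-2D\ge18D.$$
If $Y$ were near all three points $t_ip$, then by \ref{Y:line} one of these
products would be at most $10D$. So at most two elements violate (b).

Call a word over $S$ \emph{admissible} if each letter after the first may follow
its predecessor. There are at least $(|S|-3)^k$ admissible words of length $k$. It
remains to prove the following.

\emph{Distinct admissible words of the same length have distinct images in
$\q G$.} After cancelling their common prefix, the two words are $s_1\cdots s_j$
and $t_1\cdots t_j$ with $s_1\ne t_1$. Let $x_0,\dots,x_{2j}$ be the sequence
$$s_1\cdots s_jp,\ \dots,\ s_1p,\ p,\ t_1p,\ \dots,\ t_1\cdots t_jp.$$
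Consecutive points are between $20D$ and $200D$ apart. Moreover
$(x_{i-1},x_{i+1})_{x_i}\le2D$, by the definition of a fan if $i=j$, and by (a)
otherwise. By \ref{H:chain},
\begin{equation}\label{E:close}
(x_0,x_{2j})_{x_i}\le2D+2\delta\qquad\text{for all }i.
\end{equation}
Taking $i=1$ shows that $x_0\ne x_{2j}$. Let $f$ be the coordinate along
$[x_0,x_{2j}]$. By Lemma~\ref{L:inject}, it suffices to show that $f$ varies by at
most $10^3D$ on each cylinder.

Suppose that $f(y')-f(y)>10^3D$ for two points $y,y'$ of a cylinder $Y$. The
sequence $f(x_i)$ runs from the minimum of $f$ to its maximum, in steps of size at
most $200D$. So four consecutive points $x_i$ satisfy
$$f(y)+3D\le f(x_i)\le f(y')-3D.$$
For each of them, \eqref{E:between} and \eqref{E:close} give
$(y,y')_{x_i}\le2D+4\delta$. By \ref{Y:convex}, $Y$ is near all four points. Among
them are three consecutive points whose indices are all at most $j$ or all at
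least $j$. These three form a translate of $\{s_l^{-1}p,p,s_{l+1}p\}$ or of
$\{t_l^{-1}p,p,t_{l+1}p\}$ for some $l$. Since the family of cylinders is
$G$-invariant, this contradicts (b).
\end{proof}

\section{Growth in small cancellation quotients}

We now fix the constants. The numbers
$$\ell=2C_0\q\delta\quad\text{and}\quad
r=\max\{\pi\sinh\ell,\ D_0,\ C_0\delta_0\}$$
are universal. Given $N$, let $D=36(16N)^3r$ and choose
$\rho>\max\{\rho_0,\rho_1(10^3D),\ell,\delta_0\}$. Put
$$T_0=200\pi\sinh\rho,\qquad\lambda_0=\frac{\Delta_0}{T_0},\qquad
\mu_0=\frac{T_0}{\delta_0}\cdot\frac\kappa\delta.$$
Then $\lambda_0$ depends only on $N$, and $\mu_0>\kappa/\delta$.

Let $G$ and $\q G$ be as in Theorem~\ref{T:main}. We may assume that $\Q$ is
non-empty, as otherwise $\q G=G$. Rescale the metric of $X$, together with
$\delta$ and $\kappa$, so that $T=T_0$. The $C''(\lambda,\mu)$-condition then
gives $\Delta<\Delta_0$ and $\delta\le\kappa<\delta_0$. Hence Theorem~\ref{T:sc}
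applies, and $r\ge\max\{2\kappa,C_0\delta\}$.

\begin{prop}\label{P:key}
Let $U\subset G$ be a finite symmetric set with $L(U)\le r$ such that $\group U$
is not virtually nilpotent. Then $\group{\q U}$ is not virtually nilpotent, and
$\omega(\q U)\ge10^{-4}\omega(U)$.
\end{prop}

\begin{proof}
If $\group U$ is elliptic, it maps isomorphically onto $\group{\q U}$ by
Theorem~\ref{T:sc}(iii). Otherwise let $S\subset U^m$ be the $D$-fan given by
Proposition~\ref{P:fan}. By Proposition~\ref{P:words},
$|\q U^{\,mk}|\ge(|S|-3)^k$ for all $k$. Hence
$$\omega(\q U)\ge\frac1m\log(|S|-3)\ge10^{-4}\omega(U).$$
As $|S|\ge5$, the group $\group{\q U}$ has exponential growth, so it is not
virtually nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The action of $\q G$ on the hyperbolic space $\q X$ is acylindrical by
Theorem~\ref{T:sc}.

(i) Let $\q U\subset\q G$ be a finite symmetric set such that $\group{\q U}$ is
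not virtually nilpotent. If $L(\q U)>C_0\q\delta$, then
$\omega(\q U)\ge\frac14\log2>\xi'$ by Lemma~\ref{L:BF}(ii). Otherwise,
Lemma~\ref{L:lift} gives a lift $U$ with $L(U)\le r$. The group $\group U$ maps
onto $\group{\q U}$, so it is not virtually nilpotent, and $\omega(U)>\xi$. By
Proposition~\ref{P:key}, $\omega(\q U)>10^{-4}\xi\ge\xi'$.

(ii) Let $U\subset G$ be a finite symmetric set such that $\group U$ is not
virtually nilpotent. If $L(U)>r$, then $\omega(U)\ge\frac14\log2>\xi'$ by
Lemma~\ref{L:BF}(ii). Otherwise, $\group{\q U}$ is not virtually nilpotent by
Proposition~\ref{P:key}, and so $\omega(U)\ge\omega(\q U)>\xi\ge\xi'$.
\end{proof}

\end{document}
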